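\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
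\newcommand{\Hom}{\mathrm{Hom}}

\title{\uppercase{The Gras conjecture in function fields at all primes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We settle the Gras conjecture for Stark units in global function fields at the primes which divide the degree. It holds at every prime, with no correction factor, for a canonical group of roots of Stark units. For the Stark units themselves we give a necessary and sufficient condition: away from the Teichm\"uller character, certain inertia groups must generate a distributive lattice. We also prove the analogue of Gras's formula for characters of order divisible by $p$.
\end{abstract}

\section{Introduction}

Fix a global function field $k$, with field of constants $\F_q$ and characteristic $\rho$, and a place $\infty$ of $k$. Write $k_\infty$ for the completion and $\cO_k$ for the ring of functions with no pole away from $\infty$. Throughout, $K\subset k_\infty$ is a finite abelian extension of $k$ with group $G$, and $\cO_K$ is the integral closure of $\cO_k$ in $K$, with ideal class group $\Cl(\cO_K)$. Stark units provide a subgroup $\cE_K$ of finite index in $\cO_K^\times$ (Definition \ref{defE}).

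Let $p$ be any prime number and write $G=\Delta\times P$, where $P$ is the Sylow $p$-subgroup. The primitive idempotents of $\Z_p[G]$ are the idempotents $e_\chi$ of the irreducible $\Q_p$-characters $\chi$ of $\Delta$. For a $G$-module $M$ put $M_\chi:=e_\chi(\Z_p\otimes M)$. The Gras conjecture for $\cE_K$ is the equality
\begin{equation}\label{gras}
\#(\cO_K^\times/\cE_K)_\chi=\#\Cl(\cO_K)_\chi\qquad(\chi\neq1).
\end{equation}
Oukhaba and Vigui\'e \cite{OV} proved it for $p\nmid\rho[K:k]$, leaving out the conjugates of the Teichm\"uller character when $p\mid\#\Cl(\cO_k)$. Using the work of Popescu \cite{Pop1,Pop2}, Vigui\'e \cite{Vig} then obtained it for all $p\nmid[K:k]$.

Here we make no assumption on $p$. We first define a group $\tE_K$ between $\cE_K$ and $\cO_K^\times$, independent of $p$. A unit lies in $\tE_K$ if its divisor, viewed in $\Z[G]$, is the value at $u=1$ of a polynomial in $\Z[G][u]$ which is divisible, character by character, by the numerators of the $L$-functions of $K/k$ (Definition \ref{deftE}).

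\begin{theorem}\label{A}
Let $p$ be any prime number and let $\chi$ be any nontrivial irreducible $\Q_p$-character of $\Delta$. Then
\begin{equation}\label{tgras}
\#(\cO_K^\times/\tE_K)_\chi=\#\Cl(\cO_K)_\chi .
\end{equation}
Moreover, every $\Z_p[G]$-linear map $(\cO_K^\times)_\chi\to\Z_p[G]$ sends $(\tE_K)_\chi$ into the annihilator of $\Cl(\cO_K)_\chi$.
\end{theorem}

Next we decide when (\ref{gras}) itself is true. Let $S$ be the set of primes ramified in $K/k$, let $I_\fq\subset G$ be the inertia group of $\fq$, and put $P_\fq:=I_\fq\cap P$. Let $K_\chi$ be the subfield of $K^P$ cut out by $\chi$, and let $S_\chi$ be the set of $\fq\in S$ which split completely in $K_\chi$. We write $\chi=\omega$ to mean that $p\ne\rho$, that $K$ contains the group $\mu_p$ of $p$-th roots of unity, and that $\chi$ gives the action of $\Delta$ on $\mu_p$.

\begin{theorem}\label{B}
Let $p$ and $\chi$ be as in Theorem \ref{A}. Then $\#\Cl(\cO_K)_\chi$ divides $\#(\cO_K^\times/\cE_K)_\chi$.
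\begin{itemize}
\item[(i)] If $\chi\neq\omega$, then (\ref{gras}) holds if and only if the groups $P_\fq$, $\fq\in S_\chi$, generate a distributive lattice of subgroups of $P$ under products and intersections.
\item[(ii)] If $\chi=\omega$, then (\ref{gras}) holds if and only if $p$ divides no ramification index of $K/k$.
\end{itemize}
\end{theorem}

Thus (\ref{gras}) holds for $\chi\neq1,\omega$ whenever $P$ is cyclic, and no weaker condition on $P$ is sufficient. For the real cyclotomic function fields it holds for every $p$ and every $\chi\ne1$. Also, every prime factor of $[\tE_K:\cE_K]$ divides $[K:k]$. See Corollary \ref{cor}. The trivial character has to be excluded from (\ref{gras}), as the case $K=k$ shows. For that character Proposition \ref{index} gives an exact formula involving a lattice index, but we give no criterion.

For number fields Gras also conjectured a formula for characters of order divisible by $p$, stated in the cyclic field which the character cuts out; see \cite{Gras}. To state its analogue, suppose that $G$ is cyclic and $P\neq1$. Let $\varphi$ be a faithful irreducible $\Q_p$-character of $G$, let $\chi$ be the irreducible character of $\Delta$ below $\varphi$ (possibly trivial), and let $K'\supset k$ be the subfield with $[K:K']=p$. Define $\Cl(\cO_K)^\varphi$ to be the kernel of the norm $\Cl(\cO_K)_\chi\to\Cl(\cO_{K'})_\chi$. Let $w_F$ denote the number of roots of unity in a field $F$. We say that $\varphi$ is \emph{of Kummer type} if $\chi=\omega$ and $w_K=w_{K'}$. Put $Q:=p$ if $\varphi$ is of Kummer type and $K$ is generated over $K'$ by a $p$-th root of a unit of $\cO_{K'}$, and $Q:=1$ otherwise.

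\begin{theorem}\label{C}
In this situation, with the index taken in $\Q_p\otimes\cO_K^\times$, we have
\[
\#\Cl(\cO_K)^\varphi=a_\varphi\,\bigl[e_\varphi(\Z_p\otimes\cO_K^\times):e_\varphi(\Z_p\otimes\cE_K)\bigr].
\]
If $\Delta=1$ and $\#S\geq2$, then $a_\varphi=p/\gcd(p,w_k)$. In all other cases, $a_\varphi=1$ if $\varphi$ is not of Kummer type, and $a_\varphi=Q/\gcd(p,w_K/w_k)$ if it is.
\end{theorem}

The three theorems are proved in the last section. The first cases of (\ref{gras}) are due to Feng and Xu \cite{FX}, for cyclotomic function fields. When $p\mid[K:k]$, Burns, Kurihara and Sano \cite{BKS} deduce from Burns's leading term formula \cite{Bur} the Fitting ideals of $\chi$-parts of ray class groups, assuming $S_\chi=\emptyset$. For the Stark units themselves they also prove annihilation results, in the style of Thaine \cite{Tha} and Rubin \cite{Rub}. El Boukhari and Forr\'as \cite{EF} recently computed the index of a related module at all primes. For real abelian number fields, Kuz'min \cite{Kuz} and Belliard and Nguyen Quang Do \cite{BN} proved $\chi$-parts of Sinnott's formula \cite{Sin}, in which Sinnott's index appears as a correction factor. Proposition \ref{index} is the counterpart of their result. Roots of special units in certain cyclic $p$-extensions were constructed, by another method, by Greither and Ku\v cera \cite{GK} and by Stucky \cite{Stu}.

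Section \ref{stick} builds on the idea of Deligne's proof of the Brumer--Stark conjecture \cite[Chapter V]{Tate}, and Section \ref{sinnott} starts from Sinnott's induction on the ramified primes \cite[\S5]{Sin}. The latter section uses only group theory, so it also decides when Sinnott's index of an abelian number field equals $1$.

\section{The groups $\cE_K$ and $\tE_K$}

Put $R:=\Z[G]$ and let $R^0$ be its augmentation ideal. For $N\subset G$ let $s(N)\in R$ be the sum of the elements of $N$, and if $N$ is a subgroup put $e_N:=s(N)/\#N$. The letter $\psi$ denotes a character of degree one, with values in $\overline\Q$, which we embed in $\mathbb C$ and in $\overline\Q_p$. Its idempotent is $e_\psi$. For each place $v$ of $k$ we choose a Frobenius element $\sigma_v\in G$. Let $\F_{q^r}$ be the field of constants of $K$, let $G_0:=\Gal(K/k\F_{q^r})$, and choose $\gamma\in G$ inducing $x\mapsto x^q$ on $\F_{q^r}$.

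If $X,Y$ are full lattices in the same vector space over $\Q$ or $\Q_p$, we put $(X:Y):=[X:X\cap Y]/[Y:X\cap Y]$. This symbol is transitive. For an automorphism $\phi$ we have $(\phi X:\phi Y)=(X:Y)$, and $(X:\phi X)$ is $|\det\phi|$ or $|\det\phi|_p^{-1}$ respectively. For $G$-stable lattices we write $(X:Y)_\chi:=(X_\chi:Y_\chi)$, and for every subgroup $N$ we have
\begin{equation}\label{split}
(X:Y)=(X^N:Y^N)\,\bigl((1-e_N)X:(1-e_N)Y\bigr).
\end{equation}

For a finite abelian extension $F/k$ let $\mu_F$ be the group of roots of unity of $F$, and let $\cF_F$ be its annihilator in $\Z[\Gal(F/k)]$. This ideal is generated by the elements $\sigma_\ft-q^{\deg\ft}$, where $\ft$ runs over the primes outside any given finite set containing the ramified ones (\cite[Lemma 2.5]{Hay}, \cite[Lemme IV.1.1]{Tate}). Hence restriction maps $\cF_F$ onto $\cF_{F'}$ when $k\subset F'\subset F$. With $\cF:=\cF_K$ and $\cF^0:=\cF\cap R^0$ we have
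\begin{equation}\label{mu}
R/\cF\simeq\mu_K\simeq\Z[G/G_0]/(\gamma-q),\qquad R^0/\cF^0\simeq\mu_K^{q-1}\simeq\mu_K/\mu_k .
\end{equation}

Let $L(u,\psi)$ be the Artin $L$-function in the variable $u=q^{-s}$, including the factor at $\infty$. If $A$ is a finite set of primes of $\cO_k$, let $L_A(u,\psi)$ be obtained by removing the factors at $A$. By Weil's theorem,
\begin{equation}\label{weil}
L(u,\psi^{-1})=
\begin{cases}
D_\psi(u)&\text{if }\psi(G_0)\neq1,\\[1ex]
\dfrac{D_\psi(u)}{(1-\psi(\gamma)^{-1}u)(1-\psi(\gamma)^{-1}qu)}&\text{if }\psi(G_0)=1,
\end{cases}
\end{equation}
where $D_\psi$ is a product of factors $1-au$, each $a$ being an algebraic integer of absolute value $\sqrt q$. We put
\[
D(u):=\sum_\psi D_\psi(u)e_\psi\in\Q[G][u],\qquad \theta:=\sum_{\psi\neq1}L(1,\psi^{-1})e_\psi\in\Q[G].
\]
Multiplication by $\theta$ is an automorphism of $\Q R^0$.

Let $v_\infty$ be the normalized valuation of $k_\infty$. It defines a place of $K$, whose conjugates identify $R$ with the group of divisors of $K$ supported above $\infty$. The part above $\infty$ of the divisor of $x\in K^\times$ is then
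\[
\ell(x):=\sum_{\sigma\in G}v_\infty(x^\sigma)\sigma^{-1}.
\]
The map $\ell$ identifies $\cO_K^\times/\mu_K$ with a submodule $\cL$ of finite index in $R^0$.

Let $\fm$ be a nonzero proper ideal of $\cO_k$ and let $A$ be its set of prime divisors. Let $H_\fm\subset k_\infty$ be the ray class field of $\cO_k$ modulo $\fm$, and put $w_\infty:=q^{\deg\infty}-1$. By the theorem of Deligne and Hayes (\cite[Chapter V]{Tate}, \cite[Theorem 1.1]{Hay}; see \cite[\S2]{OV}), there is a Stark unit $\varepsilon_\fm\in H_\fm^\times$ with the following properties.
\begin{itemize}
\item[(a)] For $\eta\in\cF_{H_\fm}$ one can write $\varepsilon_\fm^\eta=\varepsilon_\fm(\eta)^{w_\infty}$ with $\varepsilon_\fm(\eta)\in H_\fm$.
\item[(b)] The ideal $\varepsilon_\fm\cO_{H_\fm}$ is Galois invariant and supported above $A$. It is trivial if $\#A\geq2$.
\item[(c)] $\sum_\sigma\psi(\sigma)v_\infty(\varepsilon_\fm^\sigma)=w_\infty L_A(1,\psi)$ for every character $\psi$ of $\Gal(H_\fm/k)$.
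\end{itemize}

\begin{definition}[\cite{OV}]\label{defE}
The group $\cE_K$ consists of the units of $\cO_K$ lying in the group generated by $\mu_K$ and the norms $N_{H_\fm/H_\fm\cap K}(\varepsilon_\fm(\eta))$, for all $\fm$ and $\eta$ as above.
\end{definition}

\begin{definition}\label{deftE}
Let $\mathcal I$ be the ideal of all $f\in R[u]$ such that $D_\psi$ divides $\psi(f)$ in $\overline\Q[u]$ for every $\psi$. We set
\[
\fS:=\{f(1):f\in\mathcal I\}\subset R,\qquad \tE_K:=\{x\in\cO_K^\times:\ell(x)\in\fS\}.
\]
\end{definition}

For a finite set $A$ of primes of $\cO_k$, let $I^A$ be the group generated by the $I_\fq$ with $\fq\notin A$, and put
\[
E_\fq:=1-\sigma_\fq^{-1}e_{I_\fq},\qquad \alpha_A:=s(I^A)\prod_{\fq\in A}E_\fq .
\]
We need Sinnott's module $\cU$ and a variant of it:
\begin{equation}\label{UV}
\cU:=\sum_{A\subset S}R\alpha_A,\qquad
\cV:=\cF^0R^0\alpha_\emptyset+\sum_{\fq\in S}\cF^0\alpha_{\{\fq\}}+\sum_{A\subset S,\ \#A\geq2}\cF\alpha_A .
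\end{equation}
We have $\psi(\alpha_A)\neq0$ when $A$ is the set of primes ramified for $\psi$. So $\cU$ is a full lattice in $\Q[G]$, and $\cV$ is a full lattice in $\Q R^0$.

\begin{lemma}\label{logE}
We have $\ell(\cE_K)=\theta\cV$ and $\cE_K\subset\tE_K$.
\end{lemma}

\begin{proof}
For $A\neq\emptyset$ put
\[
\Theta_A(u):=s(I^A)\prod_{v\notin A}(1-\sigma_v^{-1}u^{\deg v})^{-1}\in R[[u]].
\]
Then $\psi(\Theta_A)=\psi(s(I^A))L_A(u,\psi^{-1})$. Thus $\Theta_A$ is a rational function, regular at $u=1$, and $\Theta_A(1)-\theta\alpha_A$ is a multiple of $e_G$ which vanishes exactly when $\#A\geq2$.

Let $\mathcal P_A$ be the group generated by those norms in Definition \ref{defE} for which $\fm$ has support $A$. For such $\fm$ the field $H_\fm\cap K$ is contained in $K^{I^A}$, with equality if the exponents in $\fm$ are large. Property (c) and the surjectivity of restriction on the ideals $\cF_F$ therefore give $\ell(\mathcal P_A)=\cF\,\Theta_A(1)$.

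By (b), a finite product $\prod x_A$ with $x_A\in\mathcal P_A$ is a unit if and only if each $x_{\{\fq\}}$ is a unit. By (b) and the product formula, this means that each $\ell(x_{\{\fq\}})$ lies in $R^0$. Hence
\[
\ell(\cE_K)=\theta\Bigl(\sum_{\#A=1}\cF^0\alpha_A+\sum_{\#A\geq2}\cF\alpha_A\Bigr).
\]
For $\fq\notin S\cup A$ we have $\alpha_{A\cup\{\fq\}}=(1-\sigma_\fq^{-1})\alpha_A$, and these factors $1-\sigma_\fq^{-1}$ generate $R^0$ by Chebotarev's theorem. Since $\cF R^0\subset\cF^0$, the module in parentheses is $\cV$.

For the inclusion, take $\ft\notin S\cup A$ and put $f:=(1-\sigma_\ft^{-1}(qu)^{\deg\ft})\Theta_A(u)$. Each $\psi(f)$ is a polynomial multiple of $D_\psi$. Indeed, if $\psi(G_0)=1$ then $\psi(\sigma_v)=\psi(\gamma)^{\deg v}$, so the two factors of the denominator in (\ref{weil}) are cancelled by the factor at a prime of $A$ and the factor at $\ft$. As $f\in R[[u]]$, we get $f\in\mathcal I$. Letting $\ft$ vary gives $\cF\,\Theta_A(1)\subset\fS$.
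\end{proof}

\section{The Stickelberger ideal}\label{stick}

In this section and the next, $p$ is any prime and $\chi$ is any irreducible $\Q_p$-character of $\Delta$, possibly trivial. We put $\Lambda:=R_\chi$ and $\Lambda_\Q:=\Q_p\otimes_{\Z_p}\Lambda$.

Let $\mathrm{Jac}$ be the Weil restriction to $\F_q$ of the Jacobian of $K$. Let $\pi$ be its Frobenius endomorphism and $T_p$ its $p$-adic Tate module, and let $V^\psi$ be the $\psi$-eigenspace of $\overline\Q_p\otimes T_p$. The group $\mathrm{Jac}(\F_q)$ is the group $\Pic^0(K)$ of divisor classes of degree zero, and the snake lemma gives
\begin{equation}\label{tate}
\Z_p\otimes\Pic^0(K)\simeq T_p/(1-\pi)T_p .
\end{equation}

\begin{theorem}\label{det}
The polynomial $\det(1-u\pi\mid V^\psi)$ is equal to $D_\psi(u)$ if $p\neq\rho$, and divides $D_\psi(u)$ if $p=\rho$.
\end{theorem}

\begin{proof}
See \cite[Chapter V]{Tate} and \cite[Theorems 1.7.4.1 and 1.7.4.2]{Pop1}.
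\end{proof}

\begin{proposition}\label{order}
We have $\#\Pic^0(K)_\chi=(R:D(1)R)_\chi=\#(R/\fS)_\chi$.
\end{proposition}

\begin{proof}
By Theorem \ref{det}, the quotients $D_\psi(1)/\det(1-\pi\mid V^\psi)$ are algebraic integers. Their product is a $p$-adic unit, because of (\ref{tate}) and the formula $\prod_\psi D_\psi(1)=\#\Pic^0(K)$. So each of them is a $p$-adic unit, and the first equality follows from (\ref{tate}).

Let $D_\psi^*(x):=x^{\deg D_\psi}D_\psi(1/x)$ and $D^*:=\sum_\psi D_\psi^*e_\psi$. Let $\mathcal A$ be the image of $R[x]$ in the finite-dimensional algebra $\Q[G][x]/(D^*)$. In this algebra $x$ is a root of the monic polynomial $\prod_\psi D_\psi^*\in\Z[x]$, so $\mathcal A$ is a full lattice. The kernel of $R[x]\to\mathcal A$ consists of the polynomials $x^nf(1/x)$ with $f\in\mathcal I$ and $n\geq\deg f$. Therefore
\[
R/\fS\simeq\mathcal A/(1-x)\mathcal A .
\]
The determinant of $1-x$ on the $\psi$-eigenspace $\overline\Q[x]/(D_\psi^*)$ is $D_\psi^*(1)=D_\psi(1)$. This gives the second equality.
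\end{proof}

Put $T:=e_\chi T_p$ and $M:=T/(1-\pi)T\simeq\Pic^0(K)_\chi$. For $h\in\Hom_\Lambda(T,\Lambda)$ and $y\in T$ define
\[
\langle h,y\rangle:=h\bigl((1-\pi)^{-1}y\bigr)\in\Lambda_\Q .
\]
For a $\Lambda$-module $X$ and a $\Z_p$-module $Y$ there is a natural isomorphism $\Hom_\Lambda(X,\Lambda\otimes_{\Z_p}Y)\simeq\Hom_{\Z_p}(X,Y)$. It shows that $\Lambda_\Q/\Lambda$ is an injective $\Lambda$-module, that the linear maps $M\to\Lambda_\Q/\Lambda$ separate the points of $M$, and that each of them lifts to a linear map $T\to\Lambda_\Q$. Composing such a lift with $1-\pi$ gives a map into $\Lambda$. So the linear maps $M\to\Lambda_\Q/\Lambda$ are exactly the maps $y\mapsto\langle h,y\rangle\bmod\Lambda$.

\begin{lemma}\label{minors}
Let $a\in\fS$, let $h_1,\dots,h_n\in\Hom_\Lambda(T,\Lambda)$ and let $y_1,\dots,y_n\in T$. Then $a\det(\langle h_i,y_j\rangle)\in\Lambda$.
\end{lemma}

\begin{proof}
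Write $a=f(1)$ with $f\in\mathcal I$, and consider
\[
\Phi(u):=f(u)\det\Bigl(\sum_{m\geq0}h_i(\pi^my_j)u^m\Bigr)_{i,j}\in\Lambda[[u]].
\]
By the Cauchy--Binet formula, the image of the determinant under a character $\psi$ is a linear combination, with constant coefficients, of the $n\times n$ minors of $(1-u\pi)^{-1}$ acting on $V^\psi$. By Jacobi's identity for complementary minors, each of these minors is a polynomial divided by $\det(1-u\pi\mid V^\psi)$. This denominator divides $\psi(f)$, by Theorem \ref{det}. Hence $\Phi\in\Lambda[u]$. The denominator does not vanish at $u=1$, so $a\det(\langle h_i,y_j\rangle)=\Phi(1)\in\Lambda$.
\end{proof}

\begin{proposition}\label{ann}
The ideal $\fS$ annihilates $M$. If $c\in M$ and if $b\in\Lambda_\Q$ satisfies $b\,\mathrm{Ann}_\Lambda(c)\subset\Lambda$, then $b\,\fS_\chi$ annihilates $M/\Lambda c$.
\end{proposition}

\begin{proof}
The first assertion is the case $n=1$ of Lemma \ref{minors}. For the second, lift $c$ to $y_1\in T$. The linear map $\Lambda c\to\Lambda_\Q/\Lambda$ with $c\mapsto b$ extends to $M$. So $b\equiv\langle h_1,y_1\rangle\bmod\Lambda$ for some $h_1$, and by the first assertion we may assume that $b=\langle h_1,y_1\rangle$. Let $a\in\fS$ and $y_2\in T$. The elements $ab$ and $a':=a\langle h_1,y_2\rangle$ lie in $\Lambda$. For every $h_2$, the case $n=2$ of the lemma gives
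\[
\langle h_2,\,ab\,y_2-a'y_1\rangle=a\det(\langle h_i,y_j\rangle)\in\Lambda .
\]
Hence $ab\,y_2$ and $a'y_1$ have the same image in $M$, and this image lies in $\Lambda c$.
\end{proof}

If $\chi\neq1$ then $R^0_\chi=\Lambda$, $\cF^0_\chi=\cF_\chi$ and $\Pic(K)_\chi=\Pic^0(K)_\chi$. The divisors above $\infty$ thus give an exact sequence
\begin{equation}\label{four}
0\longrightarrow\cL_\chi\longrightarrow\Lambda\longrightarrow\Pic^0(K)_\chi\longrightarrow\Cl(\cO_K)_\chi\longrightarrow0\qquad(\chi\neq1).
\end{equation}

\begin{proposition}\label{cnf}
Let $G$ act trivially on $\Cl(\cO_k)$. For every $\chi$ we have
\[
\#\Cl(\cO_K)_\chi=\#\Cl(\cO_k)_\chi\cdot(\cL:\theta\cF^0)_\chi .
\]
\end{proposition}

\begin{proof}
Let $\chi\neq1$. By (\ref{four}) and Proposition \ref{order}, $\#\Cl(\cO_K)_\chi=(\cL:D(1)R)_\chi$. In $\Lambda_\Q$ we have
\[
D(1)=\theta\,(1-\gamma^{-1}e_{G_0})(1-q\gamma^{-1}e_{G_0}).
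\]
The last two factors multiply the index by the orders of the $\chi$-parts of $\Z[G/G_0]/(\gamma-1)$ and $\Z[G/G_0]/(\gamma-q)$. These orders are $1$ and $(R:\cF)_\chi$, which proves the formula.

To obtain the case $\chi=1$, it now suffices to prove the formula without subscripts. Put $h_F:=\#\Pic^0(F)$. The degree map gives
\[
\#\Cl(\cO_K)\,[R^0:\cL]=h_K\deg(\infty)/r,\qquad\#\Cl(\cO_k)=h_k\deg(\infty).
\]
Evaluating the quotient of the zeta functions of $K$ and $k$ at $u=1$ gives $(R^0:\theta R^0)=h_Kw_k/(rh_kw_K)$. Finally $[R^0:\cF^0]=w_K/w_k$ by (\ref{mu}). The result follows.
\end{proof}

\section{The Sinnott index}\label{sinnott}

We have $\Lambda=O[P]$, where $O$ is the ring of integers of an unramified extension of $\Q_p$. This is a local ring, and we call its maximal ideal $\mathfrak M$. Let $\Sigma\supset S_\chi$ be the set of primes of $S$ which are unramified in $K_\chi$. We denote its elements by $i,j$. For $i\in\Sigma$ put $e_i:=e_{P_i}$, and let $z_i$ be the image of $\sigma_i^{-1}$ in $\Lambda$. In $\Lambda_\Q$ we then have $E_i=1-z_ie_i$. If $i\in S_\chi$ then $z_i\in P$, so $1-z_i\in\mathfrak M$. Otherwise $1-z_i$ is a unit.

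For $J\subset\Sigma$ put $P_J:=\prod_{j\in J}P_j\subset P$. For a subgroup $N\subset P$ and $B\subset\Sigma$ define
\[
\cU(N,B):=\sum_{J\subset B}\Lambda\,s(NP_J)\prod_{j\in B\setminus J}E_j,\qquad c(N,B):=(\Lambda^N:\cU(N,B)).
\]
The argument used for $\cU$ shows that $\cU(N,B)$ is a full lattice in $e_N\Lambda_\Q$. We have $\cU(N,\emptyset)=\Lambda^N$, and $\cU(N',B)\subset\cU(N,B)$ if $N\subset N'$. For $i\notin B$,
\begin{equation}\label{rec}
\cU(N,B\cup\{i\})=\cU(NP_i,B)+E_i\,\cU(N,B).
\end{equation}
A prime $\fq\in S\setminus\Sigma$ satisfies $e_\chi e_{I_\fq}=0$. It follows that $\cU_\chi=\cU(1,\Sigma)$, so that $(R:\cU)_\chi=c(1,\Sigma)$. The next lemma is essentially Sinnott's \cite[\S5]{Sin}.

\begin{lemma}\label{step}
Let $i\in\Sigma\setminus B$ and let $\epsilon\in\Lambda_\Q$ be an idempotent. Then $\bigl(\epsilon\,\cU(N,B):\epsilon\,\cU(N,B\cup\{i\})\bigr)$ is an integer. It equals $1$ if $i\notin S_\chi$. If $i\in S_\chi$ and $\epsilon=1$, it equals $1$ if and only if
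\begin{equation}\label{descent}
\cU(N,B)^{P_i}=\cU(NP_i,B).
\end{equation}
\end{lemma}

\begin{proof}
Put $X:=\epsilon\,\cU(N,B)$, $X_0:=\epsilon\,\cU(NP_i,B)\subset X^{P_i}$ and $Y:=X_0+E_iX$. For $a\in X_0$ and $b\in X$ we have $(1-e_i)(a+E_ib)=(1-e_i)b$. Hence $(1-e_i)Y=(1-e_i)X$ and $Y^{P_i}=X_0+(1-z_i)X^{P_i}$. By (\ref{rec}) and (\ref{split}), the index in question is
\[
(X:Y)=[X^{P_i}:X_0+(1-z_i)X^{P_i}].
\]
The first two assertions are now clear, and the third follows from Nakayama's lemma.
\end{proof}

In particular $(\epsilon\Lambda^N:\epsilon\,\cU(N,B))$ is always an integer, $c(N,B')$ divides $c(N,B)$ for $B'\subset B$, and $c(1,\Sigma)=c(1,S_\chi)$.

The following lemma is a form of a known fact on commuting partitions (cf.\ \cite{SB}). Torsion-freeness conditions of the kind it provides were used by Belliard \cite{Bel} to study the Galois structure of circular units.

\begin{lemma}\label{basis}
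Let $\mathfrak L$ be a distributive lattice of subgroups of $P$. There is an $O$-basis of $\Lambda$ such that each $\Lambda^N$, $N\in\mathfrak L$, is spanned by a part of this basis.
\end{lemma}

\begin{proof}
We may adjoin $1$ and $P$ to $\mathfrak L$. Let $1=C_0\subset\dots\subset C_d=P$ be a maximal chain in $\mathfrak L$. For $N\in\mathfrak L$ the group $C_{n-1}(N\cap C_n)$ is either $C_{n-1}$ or $C_n$. Let $\nu(N)$ be the set of $n$ for which it is $C_n$. Distributivity gives $\nu(N\cap N')=\nu(N)\cap\nu(N')$. So there is a smallest $Z_n\in\mathfrak L$ with $n\in\nu(Z_n)$, and $Z_n\subset C_n$. Choose in $Z_n$ a set $X_n$ of representatives of $C_n/C_{n-1}$, with $1\in X_n$.

Multiplication is a bijection $X_1\times\dots\times X_d\to P$. A group $N\in\mathfrak L$ contains $X_n$ for $n\in\nu(N)$, and
\[
\#N=\prod_n[N\cap C_n:N\cap C_{n-1}]=\prod_{n\in\nu(N)}\#X_n .
\]
Thus $N=\prod_{n\in\nu(N)}X_n$, and the cosets of $N$ are obtained by fixing the coordinates outside $\nu(N)$. Choose a basis of the free $O$-module on $X_n$ which contains $s(X_n)$. The products of elements of these bases, one for each $n$, form a basis of $\Lambda$. The module $\Lambda^N$ is spanned by the products whose $n$-th factor is $s(X_n)$ for all $n\in\nu(N)$.
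\end{proof}

\begin{lemma}\label{suff}
Let $\mathfrak L$ be a distributive lattice of subgroups containing $P_j$ for all $j\in B$. Let $N_1,\dots,N_m\in\mathfrak L$ and $W:=\sum_te_{N_t}\Lambda_\Q$. Then
\[
\cU(1,B)\cap W=\sum_t\cU(N_t,B).
\]
\end{lemma}

\begin{proof}
Only the inclusion from left to right needs proof. For $B=\emptyset$ it follows from Lemma \ref{basis}. Assume it for $B$ and all families $(N_t)$, and let $i\notin B$ with $P_i\in\mathfrak L$. Write $x\in\cU(1,B\cup\{i\})\cap W$ as $x=a+E_ib$, with $a\in\cU(P_i,B)$ and $b\in\cU(1,B)$.

Since $(1-e_i)b=(1-e_i)x\in W$, we have $b\in W+e_i\Lambda_\Q$. By induction $b=b_1+b_2$, with $b_1\in\sum_t\cU(N_t,B)$ and $b_2\in\cU(P_i,B)$. Then
\[
x-E_ib_1=a+(1-z_i)b_2
\]
lies in $\cU(1,B)$ and in $e_iW=\sum_te_{N_tP_i}\Lambda_\Q$. By induction again, it lies in $\sum_t\cU(N_tP_i,B)$. Now (\ref{rec}) gives $x\in\sum_t\cU(N_t,B\cup\{i\})$.
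\end{proof}

\begin{lemma}\label{nec}
Let $B\subset S_\chi$ and $i\in S_\chi\setminus B$, and suppose that $c(N,B\cup\{i\})=1$. Then $c(NP_i,B)=1$ and, if $B\neq\emptyset$,
\begin{equation}\label{dist}
P_i\cdot\bigcap_{j\in B}NP_j=\bigcap_{j\in B}NP_iP_j .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{step}, $c(N,B)=1$ and (\ref{descent}) holds. So (\ref{split}) gives
\[
1=c(NP_i,B)\cdot\bigl((1-e_i)\Lambda^N:(1-e_i)\,\cU(N,B)\bigr).
\]
Both factors are positive integers, whence $c(NP_i,B)=1$.

Equality (\ref{dist}) is trivial if $\#B=1$, so let $\#B\geq2$. The left side is contained in the right side. It is therefore enough to show that a homomorphism $x:P\to\Q_p/\Z_p$ which kills the left side also kills the right side. By duality, $x=\sum_{j\in B}x_j$ with homomorphisms $x_j$ killing $NP_j$. Fix a set-theoretic section $\iota:\Q_p/\Z_p\to\Q_p$, put
\[
\tilde x:=\sum_{\sigma\in P}\iota(x(\sigma))\,\sigma\in\Lambda_\Q,
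\]
and define $\tilde x_j$ in the same way. Put $E:=\prod_{j\in B}E_j$.

The element $\tilde x_j$ is fixed by $NP_j$, so $E_j\tilde x_j=(1-z_j)\tilde x_j$. Every coefficient of this element is congruent to $x_j(z_j)$ modulo $\Z_p$. Hence $E_j\tilde x_j\in\Lambda^{NP_j}+\Q_p\,s(P)$. There is some $j'\neq j$ in $B$, and $E_{j'}s(P)=0$. Therefore
\[
E\tilde x_j\in\Lambda\,s(NP_j)\prod_{j'\in B\setminus\{j\}}E_{j'}\subset\cU(N,B).
\]
Since $\tilde x-\sum_j\tilde x_j\in\Lambda^N$, we get $E\tilde x\in\cU(N,B)$. But $\tilde x$ is fixed by $NP_i$, so (\ref{descent}) shows that $E\tilde x\in\cU(NP_i,B)$.

Now multiply by $\epsilon:=\prod_{j\in B}(1-e_j)$. We have $\epsilon E=\epsilon$ and $\epsilon\,\cU(NP_i,B)=\epsilon\Lambda^{NP_i}$. Thus $\epsilon(\tilde x-y)=0$ for some $y\in\Lambda^{NP_i}$, and
\[
\tilde x-y\in(1-\epsilon)e_{NP_i}\Lambda_\Q\subset\sum_{j\in B}e_{NP_iP_j}\Lambda_\Q .
\]
So $\tilde x-y$ is fixed by the right side of (\ref{dist}). Reducing its coefficients modulo $O$, we see that the function $x$ is invariant under translation by that group. Hence $x$ kills it.
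\end{proof}

\begin{theorem}\label{crit}
The index $(R:\cU)_\chi$ is an integer. It equals $1$ if and only if the groups $P_\fq$, $\fq\in S_\chi$, generate a distributive lattice of subgroups.
\end{theorem}

\begin{proof}
The index is the integer $c(1,S_\chi)$. Suppose the lattice is distributive. Lemma \ref{suff}, with $m=1$ and $N_1=P_i$, gives (\ref{descent}) for $N=1$ whenever $B\cup\{i\}\subset S_\chi$. So $c(1,S_\chi)=1$ by Lemma \ref{step}.

Conversely, let $c(1,S_\chi)=1$. Lemmas \ref{step} and \ref{nec} show that $c(P_J,B)=1$ for all disjoint subsets $J,B$ of $S_\chi$. Induction on $\#J$, using (\ref{dist}) with $N=P_J$, then gives
\[
P_J\cdot\bigcap_{j\in B}P_j=\bigcap_{j\in B}P_JP_j\qquad(B\neq\emptyset).
\]
This also holds when $J$ meets $B$, since both sides are then $P_J$. By J\'onsson's theorem \cite{Jon}, in its dual form, a subset of a modular lattice generates a distributive sublattice if
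\[
\Bigl(\bigvee_a x_a\Bigr)\vee\bigwedge_b y_b=\bigwedge_b\Bigl(y_b\vee\bigvee_a x_a\Bigr)
\]
for all nonempty finite families $(x_a)$, $(y_b)$ in that subset. The subgroups of $P$ form a modular lattice, so the proof is complete.
\end{proof}

Letting $p$ and $\chi$ vary, and noting that $S_\chi=S$ for $\chi=1$, we find that $(R:\cU)=1$ if and only if the inertia groups generate a distributive lattice of subgroups of $G$. The same proof applies to Sinnott's module of an abelian number field. This contains the known sufficient conditions (see \cite[\S5]{Sin}): $G$ is cyclic, or at most two primes ramify, or $G$ is the direct product of the inertia groups.

\begin{proposition}\label{teich}
Let $\chi=\omega$. Then $(\cF:\cF\cU)_\chi$ is an integer, and it equals $1$ if and only if $P_\fq=1$ for all $\fq\in S$.
\end{proposition}

\begin{proof}
Here $\Lambda=\Z_p[P]$, $K_\chi=k(\mu_p)$ and $\Sigma=S$. If all $P_\fq$ are trivial then $\cU_\chi=\Lambda$, and the index is $1$.

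In general put $\Gamma:=P\cap G_0$. Let $X$ be the module of $\Gamma$-coinvariants of $\cU_\chi$, and let $Z$ be its torsion submodule. By (\ref{mu}), $(\cU/\cF\cU)_\chi=X/(\gamma-q)X$. Since $X/Z$ is a full lattice in $\Q_p[P/\Gamma]$, the element $\gamma-q$ is injective on it, with cokernel of order $(R:\cF)_\chi$. Hence
\[
(\cF:\cF\cU)_\chi=(R:\cU)_\chi\cdot\#\bigl(Z/(\gamma-q)Z\bigr),
\]
which is an integer.

Suppose it equals $1$. As $(\mu_K)_\chi\neq0$, we have $\gamma-q\in\mathfrak M$, and so $Z=0$. By Nakayama's lemma, $\cU_\chi$ is then generated over $\Z_p[\Gamma]$ by $[P:\Gamma]$ elements. Comparing ranks, it is free over $\Z_p[\Gamma]$. The group $N:=P_S$ lies in $\Gamma$, so
\begin{equation}\label{norm}
s(N)\in(\cU_\chi)^N=s(N)\,\cU_\chi .
\end{equation}
Assume that some $P_i$ is nontrivial. Local class field theory gives $p\mid q^{\deg i}-1$, so $i\in S_\chi$ and $1-z_i\in\mathfrak M$. The module $s(N)\,\cU_\chi$ is generated by the elements
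\[
\#P_J\prod_{j\in S\setminus J}(1-z_j)\,s(N),\qquad J\subset S.
\]
Each of them lies in $\mathfrak M\,s(N)$, whether or not $i\in J$. This contradicts (\ref{norm}).
\end{proof}

\section{The Gras conjecture}

\begin{proposition}\label{index}
For every prime $p$ and every irreducible $\Q_p$-character $\chi$ of $\Delta$,
\[
\#(\cO_K^\times/\cE_K)_\chi=\frac{\#\Cl(\cO_K)_\chi}{\#\Cl(\cO_k)_\chi}\,(\cF^0:\cV)_\chi .
\]
For $\chi\neq1$ the right side is $\#\Cl(\cO_K)_\chi\cdot(\cF:\cF\cU)_\chi$.
\end{proposition}

\begin{proof}
By Lemma \ref{logE} the left side is $(\cL:\theta\cV)_\chi=(\cL:\theta\cF^0)_\chi(\cF^0:\cV)_\chi$. Apply Proposition \ref{cnf}. If $\chi\neq1$ then $R^0_\chi=\Lambda$, so (\ref{UV}) gives $\cV_\chi=(\cF\cU)_\chi$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{A}.}
By Proposition \ref{ann} and (\ref{four}) we have $\fS_\chi\subset\cL_\chi$. Hence $\ell(\tE_K)_\chi=\cL_\chi\cap\fS_\chi=\fS_\chi$, and (\ref{four}) yields the exact sequence
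\[
0\longrightarrow(\cO_K^\times/\tE_K)_\chi\longrightarrow(R/\fS)_\chi\longrightarrow\Pic^0(K)_\chi\longrightarrow\Cl(\cO_K)_\chi\longrightarrow0 .
\]
The two middle terms have the same order, by Proposition \ref{order}. This proves (\ref{tgras}).

Let $c\in\Pic^0(K)_\chi$ be the image of $1\in\Lambda$. By (\ref{four}), its annihilator is $\cL_\chi$ and $\Pic^0(K)_\chi/\Lambda c=\Cl(\cO_K)_\chi$. A linear map $(\cO_K^\times)_\chi\to\Z_p[G]$ kills torsion and takes its values in $\Lambda$. It therefore has the form $x\mapsto b\,\ell(x)$, with $b\in\Lambda_\Q$ and $b\cL_\chi\subset\Lambda$. The image of $(\tE_K)_\chi$ is $b\,\fS_\chi$, and Proposition \ref{ann} applies.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{B}.}
By Proposition \ref{index}, the left side of (\ref{gras}) divided by the right side is $(\cF:\cF\cU)_\chi$. If $\chi\neq\omega$ then $(\mu_K)_\chi=0$, so $\cF_\chi=\Lambda$ and Theorem \ref{crit} gives the result. If $\chi=\omega$, use Proposition \ref{teich}.\qed

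\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Every prime factor of $[\tE_K:\cE_K]$ divides $[K:k]$.
\item[(ii)] Let $\chi\neq1,\omega$. Then (\ref{gras}) holds if $P$ is cyclic, if $\#S_\chi\leq2$, or if the product of the $P_\fq$, $\fq\in S_\chi$, is direct.
\item[(iii)] If $\cO_k=\F_q[t]$ and $K=H_\fm$, then (\ref{gras}) holds for all $p$ and all $\chi\neq1$.
\item[(iv)] Given $k$, $\infty$, $p$ and a finite abelian group $G$ with noncyclic Sylow $p$-subgroup, there is an extension $K\subset k_\infty$ with group $G$ for which (\ref{gras}) fails for every $\chi\neq1$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $P=1$. Then $(\tE_K/\cE_K)_\chi$ vanishes for $\chi\neq1$ by Theorems \ref{A} and \ref{B}, and for $\chi=1$ because $\cL_\chi=0$.

(ii) In each case the lattice of subgroups is distributive.

(iii) Here $\mu_K=\mu_k$, so $\chi\neq\omega$. We have $G\simeq(\cO_k/\fm)^\times/\F_q^\times$, and $I_\fq$ is the image of the factor at $\fq$ of $(\cO_k/\fm)^\times$. So the product of the $I_\fq$ is direct as soon as one prime divisor of $\fm$ is omitted. Since $\Cl(\cO_k)=0$, some prime divisor of $\fm$ ramifies in $K_\chi$, and it does not belong to $S_\chi$. Now apply (ii).

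(iv) The Grunwald--Wang theorem has no special case for function fields \cite[Chapter X]{AT}. So continuous homomorphisms from finitely many local Galois groups to $G$ are always induced by a global one. Prescribe the trivial homomorphism at $\infty$. At three primes $\fq$, chosen with $p\mid q^{\deg\fq}-1$ if $p\neq\rho$, prescribe ramified homomorphisms onto three distinct subgroups of order $p$ of some $(\Z/p\Z)^2\subset P$. At further primes, prescribe unramified homomorphisms whose images generate $G$. In the resulting extension the three primes belong to every $S_\chi$, and their inertia groups violate the distributive law. Theorem \ref{B} shows that (\ref{gras}) fails.
\end{proof}

\noindent{\bf Proof of Theorem \ref{C}.}
In this proof every lattice is replaced by its $\chi$-part. Put $C:=\Gal(K/K')$ and $e:=e_\varphi$. As $O$ is unramified over $\Z_p$, we have $e=e_\chi(1-e_C)$. By Lemma \ref{logE}, the index in the theorem is $(e\cL:\theta e\cV)$.

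Let $\cL':=\ell(\cO_{K'}^\times)$. We first show that $[\cL^C:\cL']=Q$. The quotient $\cL^C/\cL'$ is the $\chi$-part of the kernel of $H^1(C,\mu_K)\to H^1(C,\cO_K^\times)$. If $K/K'$ is a constant extension then $H^1(C,\mu_K)=0$. Otherwise $H^1(C,\mu_K)=\Hom(C,\mu_K)$, whose $\chi$-part has order $p$ if $\chi=\omega$ and is trivial if not. So the kernel is nontrivial exactly when $\varphi$ is of Kummer type and a generator of $C$ multiplies some unit by a primitive $p$-th root of unity. This is the condition $Q=p$. Note that it forces $K/K'$ to be unramified.

Multiplication by $s(C)$ identifies $\Q[G/C]$ with $\Q[G]^C$. It carries the lattices $\cL$ and $\theta R^0$ of the field $K'$ onto $\cL'$ and $\theta(R^0)^C$. Put $m:=\#(\mu_K/\mu_{K'})_\chi$. Proposition \ref{cnf} for $K$ and $K'$, together with (\ref{mu}) and (\ref{split}), gives
\[
\frac{\#\Cl(\cO_K)_\chi}{\#\Cl(\cO_{K'})_\chi}
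=m\,\frac{(\cL:\theta R^0)}{(\cL':\theta(R^0)^C)}
=m\,Q\,(e\cL:\theta eR^0).
\]
By class field theory, the cokernel of the norm on class groups is $C$ if $K/K'$ is unramified, and is trivial otherwise. Let $\kappa$ be the order of its $\chi$-part. Since $\varphi$ is faithful, $\chi=1$ means $\Delta=1$, and then every nontrivial inertia group contains $C$. Thus $\kappa=p$ if $\Delta=1$ and $S=\emptyset$, and $\kappa=1$ in all other cases. We obtain
\begin{equation}\label{aphi}
a_\varphi=\frac{\kappa\,m\,Q}{(eR^0:e\cV)}.
\end{equation}

As $\varphi$ is faithful, $e\alpha_S=e$ and $e\alpha_A=0$ for $A\subsetneq S$. By (\ref{UV}), the lattice $e\cV$ is $e\cF$, $e\cF^0$ or $e\cF^0R^0$ according as $\#S\geq2$, $\#S=1$ or $S=\emptyset$. The ring $eR$ is a discrete valuation ring. Its ideal $eR^0$ is the unit ideal if $\Delta\neq1$, and has index $p$ if $\Delta=1$. The kernels of $e$ on $R$ and $R^0$ are $s(C)R$ and $s(C)R^0$. With $\bar\mu:=\mu_K/\mu_k$, we deduce from (\ref{mu}) that
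\[
eR/e\cF\simeq\bigl(\mu_K/\mu_K^{s(C)}\bigr)_\chi,\qquad eR^0/e\cF^0\simeq\bigl(\bar\mu/\bar\mu^{s(C)}\bigr)_\chi .
\]

Suppose that $\Delta=1$ and $\#S\geq2$. Then $K/K'$ is ramified, so $\kappa=m=Q=1$ and $s(C)$ acts on $\mu_K$ as $p$. Hence $(eR^0:e\cV)=\gcd(p,w_K)/p$. Since $r$ is a power of $p$, we have $w_K\equiv w_k\bmod p$, and (\ref{aphi}) gives $a_\varphi=p/\gcd(p,w_k)$.

In all other cases $(e\cF^0:e\cV)=\kappa$, so that $a_\varphi=mQ/\#(\bar\mu/\bar\mu^{s(C)})_\chi$. If $K/K'$ is a constant extension, the norm maps $\mu_K$ onto $\mu_{K'}$. The denominator is then $m$, and $a_\varphi=Q=1$. Otherwise $m=1$ and $s(C)$ acts as $p$. The denominator is then $\gcd(p,w_K/w_k)$ if $\chi=\omega$, and $1$ if $\chi\neq\omega$. These are the values stated in the theorem.\qed

\end{document}
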